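# Branch Curves Whose Covers Are Aspherical and Symplectic for Both Orientations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the following.

> **Theorem.** Let $X$ be a smooth Galois cover of a product of two curves of genus at least 2. Suppose that the branch curve is the union of two transverse smooth curves, one étale over each factor. Then $X$ and the complement of the branch curve are aspherical, and $X$ carries an indefinite Kähler metric.

Such a surface is symplectic for both of its orientations. We obtain infinitely many pairwise incommensurable surfaces of positive index with this property, none of which is finitely covered by a surface bundle. The following question stays open.

> **Question.** Can a simply connected surface of general type be symplectic for both orientations?

## Introduction

Moishezon and Teicher studied branch curves in order to find topological invariants that separate homeomorphic surfaces of general type. In [Te] the group of the complement of a Veronese branch curve is shown to be almost solvable. Auroux, Donaldson, Katzarkov and Yotov [ADKY] later conjectured that such groups contain only homological information, for all sufficiently ample projections of simply connected surfaces.

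Another possible source of invariants is the manifold $\overline X$, which is $X$ with the opposite orientation. Mandelbaum and Moishezon [MM] asked whether $X\#\mathbb{CP}^2$ is a connected sum of projective planes, with either orientation, whenever $X$ is simply connected. When $b_2^-(X)>1$, this would force the Seiberg–Witten invariants of $\overline X$ to vanish (see also [Dr]). By Taubes's theorem, a symplectic form on $\overline X$ prevents such vanishing. So one wants to know for which surfaces $\overline X$ is symplectic.

Leung [Le] and Kotschick [K1] showed that a surface of general type with non-trivial invariants for $\overline X$ either is a quotient of the bidisc or has positive index. Petean [Pe] studied the related class of indefinite Kähler surfaces. The examples of positive index that I know in the literature come from Kodaira fibrations [At], [Ko], [Pe], [LB]. These are surface bundles, so the orientation can be reversed on the base.

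The branch curve in Kodaira's construction is smooth. Here we allow it to have nodes, which destroy the bundle structure. Our main result is the following; the terms are defined in §1.

> **Theorem.** Let $Y$ be a compact quotient of the bidisc. Let $X\to Y$ be a smooth Galois cover whose branch curve $S$ is split. Then $X$ and $Y-S$ are aspherical, and $X$ carries an indefinite Kähler form. Among these surfaces there are infinitely many pairwise incommensurable ones of positive index such that no finite unramified cover is diffeomorphic to a surface bundle.

This falls short of the simply connected problem. All the surfaces constructed here have infinite fundamental group, and we settle neither the question of [Te] nor that of [MM].

Several ingredients are borrowed.

- Perturbing a symplectic form so that a Lagrangian surface becomes symplectic is due to Gompf [Go]. LeBrun [LB] used the resulting freedom of orientation for Kodaira fibrations. What we add is to orient the two halves of the branch curve oppositely, so that they may cross.
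- Asphericity is known by curvature arguments when the branches are totally geodesic and cross orthogonally; see [Al], and [Zh] for related surfaces. We assume neither condition. We deform the branch curve to a grid and apply the recent proof of Whitehead's conjecture [W]. Only the asphericity statement depends on that preprint.

In §1 we introduce split curves and quote the results that we need. Asphericity is proved in §2, and the indefinite form is constructed in §3. In §4 we count Kodaira fibrations. The main result is assembled in §5, and the examples are given in §6.

## §1. Split curves

Let $\Delta$ be the unit disc, and let $(t,w)$ be the coordinates on $\Delta^2$. Throughout, $Y=\Gamma\backslash\Delta^2$, where $\Gamma\subset\operatorname{Aut}\Delta\times\operatorname{Aut}\Delta$ is a torsion-free cocompact lattice. A product of two curves of genus at least 2 is an example.

We write $TY=T_1\oplus T_2$. The area forms of the metrics of curvature $-1$ on the two factors descend to forms $\omega_1,\omega_2$ on $Y$.

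**1.1 Definition.** A curve $S=S_1\cup S_2\subset Y$ is *split* if:

- $S_1$ and $S_2$ are smooth compact curves, possibly disconnected, which have no common component and meet transversally;
- $dt$ vanishes nowhere on $S_1$, and $dw$ vanishes nowhere on $S_2$.

For $Y=C_1\times C_2$, the second condition says that $S_i\to C_i$ is étale. For an irreducible component $D$ of $S$, put $\varepsilon(D)=1$ if $D\subset S_1$ and $\varepsilon(D)=-1$ if $D\subset S_2$.

**1.2 Definition.** An *indefinite Kähler form* on a complex surface $X$ is a closed real $(1,1)$-form whose Hermitian matrix has negative determinant at every point. It is a symplectic form on $\overline X$.

**1.3 Lemma.** *Let $S$ be split.*

(i) *The preimage of $S_1$ in $\Delta^2$ is a locally finite disjoint union of graphs $w=f(t)$, with $f:\Delta\to\Delta$ holomorphic. Likewise, the preimage of $S_2$ is a locally finite disjoint union of graphs $t=g(w)$.*

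(ii) *Every component $D$ of $S$ has $e(D)<0$ and $D^2\le 0$.*

(iii) *The form $\varepsilon(D)(\omega_1-\omega_2)|_D$ is either everywhere positive or identically zero. In the second case $D^2<0$, and we call $D$ isometric.*

*Proof.* By symmetry, take $D\subset S_1$. The metric of the first factor pulls back to a Riemannian metric on the compact curve $D$. So each component of the preimage of $D$ is complete, and $t$ maps it to $\Delta$ by a local isometry. This map is therefore a covering, and hence an isomorphism. This proves (i).

We have $TD\cong T_1|_D$, and the normal bundle of $D$ is $T_2|_D$. Therefore
$$e(D)=-\frac1{2\pi}\int_D\omega_1<0,\qquad D^2=-\frac1{2\pi}\int_D\omega_2\le0 .$$

By the Schwarz–Pick lemma, on the graph of $f$ either $\omega_2<\omega_1$ everywhere or $\omega_2=\omega_1$ identically. In the second case $D^2=e(D)$. ∎

**1.4.** We shall work in the following situation. The map $\pi:X\to Y$ is a finite Galois cover, $X$ is smooth and connected, and the branch curve $S$ is split. We write $m_D\ge2$ for the ramification index over a component $D$.

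The stabilizer of a point of $X$ is a quotient of the local fundamental group of $Y-S$, so it is abelian. It is generated by reflections, because $Y$ is smooth. Hence in suitable local coordinates
$$\pi(u,v)=(u^a,v^b).$$
Here $v=0$ lies over $S_1$ when $b>1$, and $u=0$ lies over $S_2$ when $a>1$.

By a *Kodaira fibration* we mean a holomorphic submersion of a compact surface onto a curve, with connected fibres, whose base and fibre have genus at least 2. Two such fibrations are identified if they have the same fibres.

We quote three results.

**1.5 Theorem** ([W], Corollary C). *A connected subcomplex of an aspherical 2-dimensional CW complex is aspherical.*

**1.6 Theorem** (Arakelov [Ar]). *The relative canonical bundle of a Kodaira fibration is nef.*

**1.7 Theorem** (Hillman, Kapovich, Kotschick; see [K2], Proposition 1). *Suppose that a compact complex surface is diffeomorphic to a bundle whose base and fibre are closed orientable surfaces of genus at least 2. Then it admits a Kodaira fibration.*

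## §2. Deforming the branch curve to a grid

In this section, "$\pi_2=0$" refers to every connected component.

**2.1 Lemma.** *Let $Z$ be a complex surface with $\pi_2(Z)=0$. Let $\rho$ be a smooth strictly plurisubharmonic exhaustion of $Z$, and let $c$ be a regular value of $\rho$. Then $\pi_2(\{\rho\le c\})=0$.*

*Proof.* Perturb $\rho$ to a strictly plurisubharmonic Morse exhaustion without changing this sublevel set. All critical points have index at most 2. So the pair $(Z,\{\rho\le c\})$ is homotopy equivalent to a pair of CW complexes of dimension at most 2. A connected 2-complex with $\pi_2=0$ is aspherical, so 1.5 applies. ∎

**2.2 Definition.** Choose finitely many graphs $w=f_i(t)$, $1\le i\le k$, lying over $S_1$, and finitely many graphs $t=g_j(w)$, $1\le j\le l$, lying over $S_2$. Let $m_i$ and $n_j$ be their ramification indices. For $s\in[0,1]$ put
$$Z_s=\{(t,w,y,z)\in\Delta^2\times\mathbb C^k\times\mathbb C^l:\ \ y_i^{m_i}=w-f_i(st),\ \ z_j^{n_j}=t-g_j(sw)\ \text{ for all } i,j\}.$$
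Let $Z_s^*\subset Z_s$ be the subset on which no $y_i$ and no $z_j$ vanishes.

**2.3 Claim.** *The $Z_s$, $s\in[0,1]$, form a smooth family of smooth surfaces.*

*Proof.* The graphs over $S_1$ are disjoint, so at most one $y_i$ vanishes at any point. The same holds for the $z_j$. It therefore suffices to show that the curves $w=f_i(st)$ and $t=g_j(sw)$ are transverse. For $s=1$ this is part of 1.1.

Let $s<1$, and let $(t_0,w_0)$ be a common point of the two curves. Then $t_0$ is a fixed point of
$$h(t)=g_j\big(sf_i(st)\big).$$
The map $h:\Delta\to\Delta$ has relatively compact image, so $|h'(t_0)|<1$ by the Schwarz lemma. The Jacobian of the two equations is $\pm(1-h'(t_0))$, which is not zero. ∎

**2.4 Claim.** *For $s<1$ we have $\pi_2(Z_s)=\pi_2(Z_s^*)=0$.*

*Proof.* Both $Z_0$ and $Z_0^*$ are products of two open Riemann surfaces, so the claim holds for $s=0$. We show that the family is trivial over $[0,s_0]$ for each $s_0<1$.

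For $s\le s_0$ the equations are defined near the closed bidisc. Extend the family to $|t|\le1$, $|w|\le1$; it then becomes compact. No $y_i$ vanishes where $|w|=1$, and no $z_j$ vanishes where $|t|=1$.

Near each point, take as local coordinates on the family the parameter $s$ together with:

- $(z_j,y_i)$, if both $y_i$ and $z_j$ vanish at the point (then $|t|,|w|<1$);
- $(t,y_i)$, if only some $y_i$ vanishes (then $|w|<1$);
- $(z_j,w)$, if only some $z_j$ vanishes (then $|t|<1$);
- $(t,w)$, otherwise.

If the chart is small, the field $\partial/\partial s$ is tangent to every face $|t|=1$ or $|w|=1$ and to every divisor $y_i=0$ or $z_j=0$ that meets the chart. Patch these fields by a partition of unity. The flow of the resulting field gives diffeomorphisms $(Z_0,Z_0^*)\cong(Z_s,Z_s^*)$. ∎

The family need not be trivial up to $s=1$, because crossings may escape to the boundary of the bidisc. The next claim deals with this. Put
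$$\rho_0=-\log(1-|t|^2)-\log(1-|w|^2).$$
For $c_0>0$, let $P=\{\rho_0<c_0\}\subset\Delta^2$. For a space over $\Delta^2$, we denote its part over $P$ by $|_P$.

**2.5 Claim.** $\pi_2(Z_1|_P)=\pi_2(Z_1^*|_P)=0$.

*Proof.* Take a map $S^2\to Z_1|_P$. For $\delta>0$ the function
$$\rho=\rho_0+\delta\Big(\sum|y_i|^2+\sum|z_j|^2\Big)$$
is a strictly plurisubharmonic exhaustion of $\Delta^2\times\mathbb C^{k+l}$. Choose $\delta$ small. Then choose a regular value $c<c_0$ of $\rho|_{Z_1}$ such that the image of the sphere lies in $\{\rho\le c\}$.

Put $W_s=Z_s\cap\{\rho\le c\}$. By 2.3 and compactness, for $s$ close to 1 the value $c$ is regular on $Z_s$ and $W_s\cong W_1$. By 2.4 and 2.1, $\pi_2(W_s)=0$ for such $s<1$. So the sphere contracts in $W_1\subset Z_1|_P$.

For $Z_1^*$, add $\delta\big(\sum|y_i|^{-2}+\sum|z_j|^{-2}\big)$ to $\rho$ and repeat the argument. ∎

**2.6 Proposition.** *In the situation of 1.4, both $X$ and $Y-S$ are aspherical.*

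*Proof.* The space $\widehat X=X\times_Y\Delta^2$ is an unramified cover of $X$. It is finite over $\Delta^2$, hence Stein, and so it has the homotopy type of a 2-complex. It is therefore enough to show that $\pi_2(\widehat X)=0$.

Any sphere in $\widehat X$ lies over some $P$. In 2.2, choose all the graphs that meet the closure of $P$. Then $\widehat X|_P$ and $Z_1|_P$ are finite covers of $P$ with the same branch curve and the same local models $(u,v)\mapsto(u^a,v^b)$. So the normalization of their fibre product is a finite unramified cover of each of them. By 2.5, $\pi_2(\widehat X|_P)=0$.

Let $\widetilde S\subset\Delta^2$ be the preimage of $S$. The cover $\Delta^2-\widetilde S$ of $Y-S$ is also Stein. Moreover, $Z_1^*|_P$ is an unramified cover of $P-\widetilde S$. So 2.5 shows that $Y-S$ is aspherical as well. ∎

## §3. The indefinite Kähler form

We write $dd^c=i\partial\bar\partial$.

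**3.1 Proposition.** *If $S$ is split, then $Y$ has an indefinite Kähler form $\alpha$ such that $\varepsilon(D)\,\alpha|_D>0$ everywhere on every component $D$ of $S$.*

*Proof.* By 1.3, the form $\omega_1-\omega_2$ has this property except on the isometric components, where it vanishes. We shall find a closed real $(1,1)$-form $\eta$ with $\varepsilon(D)\eta|_D>0$ on every isometric $D$. Then $\alpha=\omega_1-\omega_2+\lambda\eta$ works for small $\lambda>0$. In the rest of the proof, $D$ and $D'$ denote isometric components.

*The cohomology class.* Let $\eta_0$ be a closed real $(1,1)$-form in the class $-\sum_{D'}\varepsilon(D')[D']$. Distinct components with the same sign are disjoint. Hence
$$\varepsilon(D)\int_D\eta_0=-D^2+\sum_{\varepsilon(D')\ne\varepsilon(D)}D\cdot D'>0 .$$
So there are an area form $a_D$ and a smooth function $q_D$ on $D$ such that
$$\eta_0|_D+dd^cq_D=\varepsilon(D)\,a_D .$$

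*Matching the functions at the nodes.* Add a large constant to $q_D$ for every $D\subset S_1$. We may then assume that $q_D(p)\ge q_{D'}(p)$ whenever $p\in D\cap D'$ with $D\subset S_1$ and $D'\subset S_2$.

On each $D\subset S_1$, choose disjoint coordinate discs about these points $p$. In the disc about $p$, with coordinate $x$, put
$$v_{p,\kappa}=\chi(x)\log(|x|^2+\kappa),\qquad 0<\kappa\le1,$$
where $\chi$ is a cut-off function equal to 1 near $x=0$.

This function is subharmonic where $\chi\equiv1$. Elsewhere its derivatives are bounded uniformly in $\kappa$. So $dd^cv_{p,\kappa}\ge-Ma_D$, for a constant $M>0$ independent of $p$ and $\kappa$.

Fix $\mu>0$ with $\mu M<1$, and replace $q_D$ by $q_D+\mu\sum_pv_{p,\kappa_p}$. The form $\eta_0|_D+dd^cq_D$ remains positive. The value $q_D(p)$ changes by $\mu\log\kappa_p$, which can be any non-positive number. We can therefore arrange that $q_D(p)=q_{D'}(p)$ at every node.

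*Extension.* Near a node, take coordinates $(x,y)$ whose axes are the two branches. The function $q_D(x)+q_{D'}(y)-q_D(p)$ extends both $q_D$ and $q_{D'}$. A partition of unity now gives a smooth function $q$ on $Y$ that extends all the $q_D$. Take $\eta=\eta_0+dd^cq$. ∎

**3.2 Proposition.** *In the situation of 1.4, $X$ has an indefinite Kähler form.*

*Proof.* Let $R_i$ be the reduced preimage of $S_i$. By 1.4, $R_1$ and $R_2$ are smooth and transverse. We first construct a smooth real function $h$ on $X$ such that:

(a) $h=|u|^2-|v|^2$ near each point of $R_1\cap R_2$, in the coordinates of 1.4;

(b) $dd^ch$ is negative on the line $\ker d\pi$ along $R_1-R_2$, and positive on this line along $R_2-R_1$.

Start with any smooth function $h_0$ that satisfies (a) on a neighbourhood $U$ of $R_1\cap R_2$. Then (b) holds in $U$. Let $s_i$ be a section defining $R_i$, and measure it in a Hermitian metric.

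Choose a smooth function $\psi_1\ge0$ that vanishes near $R_2$ and is positive on $R_1-U$. Choose $\psi_2$ symmetrically. Along $R_1$, the form $dd^c(\psi_1|s_1|^2)$ is $\psi_1$ times a positive multiple of $i\,dv\wedge d\bar v$, and the analogous statement holds along $R_2$. So for large $N$ we may take
$$h=h_0-N\psi_1|s_1|^2+N\psi_2|s_2|^2 .$$

Let $\alpha$ be as in 3.1. We claim that $\pi^*\alpha+\delta\,dd^ch$ is an indefinite Kähler form for small $\delta>0$.

Let $A$ and $B$ be the Hermitian matrices of $\pi^*\alpha$ and $dd^ch$ in the coordinates $(u,v)$. Then
$$\det(A+\delta B)=\det A+\delta\,Q+\delta^2\det B,$$
$$Q=A_{11}B_{22}+A_{22}B_{11}-2\operatorname{Re}\big(A_{12}\overline{B_{12}}\big).$$
Everywhere $\det A\le0$. By compactness, it is enough to show that each point has a neighbourhood on which $\det(A+\delta B)<0$ for all small $\delta>0$.

- *A point outside $R_1\cup R_2$.* Here $\det A<0$, which suffices.
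- *A point of $R_1-R_2$.* At the point, $A_{11}>0$ and $A_{12}=A_{22}=0$. Also $B_{22}<0$ by (b). So near the point $Q$ is bounded above by a negative constant, which suffices.
- *A point of $R_2-R_1$.* At the point, $A_{22}<0$, $A_{11}=A_{12}=0$ and $B_{11}>0$. So again $Q<0$.
- *A point of $R_1\cap R_2$.* Near the point, $B=\operatorname{diag}(1,-1)$ and
$$A_{11}=a^2|u|^{2a-2}\alpha_{11},\qquad A_{22}=b^2|v|^{2b-2}\alpha_{22}.$$
By 3.1, $\alpha_{11}>0>\alpha_{22}$ near the node. So $Q=A_{22}-A_{11}\le0$, and $\det(A+\delta B)\le-\delta^2$. ∎

The last case is where the opposite signs on $S_1$ and $S_2$ are needed.

## §4. Chern numbers and Kodaira fibrations

**4.1 Lemma.** *In the situation of 1.4, put $\theta_D=1-1/m_D$. Then*
$$\frac{c_2(X)}{\deg\pi}=c_2(Y)-\sum_D\theta_D\,e(D)+\sum_{\{D,D'\}}\theta_D\theta_{D'}\,D\cdot D'>0,$$
$$\frac{c_1^2(X)-2c_2(X)}{\deg\pi}=-\sum_D\big(1-m_D^{-2}\big)D^2\ge0 .$$
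*The second sum in the first formula runs over unordered pairs of distinct components.*

*Proof.* The first formula follows from the additivity of the Euler characteristic. For the second, use
$$K_X=\pi^*\Big(K_Y+\sum\theta_DD\Big),\qquad K_Y^2=2c_2(Y),\qquad e(D)=-K_Y\cdot D-D^2 .$$
The terms $D\cdot D'$ cancel, and what remains is $\sum(\theta_D^2-2\theta_D)D^2$. Both inequalities follow from 1.3(ii). ∎

**4.2 Lemma.** *A projective surface with $c_2>0$ and $2\le c_1^2/c_2<(3+\sqrt3)/2$ has at most two Kodaira fibrations.*

*Proof.* Suppose that $g_1,g_2,g_3$ are distinct Kodaira fibrations. Let $B_i$ be the pull-back by $g_i$ of the canonical class of the base. Then $B_i^2=0$ and $K\cdot B_i=c_2$.

For $i\ne j$, the form $dg_i\wedge dg_j$ is a non-zero section of $K-B_i-B_j$. By 1.6, the class $K-B_i$ is nef. Therefore
$$0\le(K-B_i)(K-B_i-B_j)=c_1^2-3c_2+B_i\cdot B_j .$$

Put $B=B_1+B_2+B_3$. Then $B^2\ge6(3c_2-c_1^2)$ and $K\cdot B=3c_2$. The Hodge index theorem gives $K^2B^2\le(K\cdot B)^2$. With $\nu=c_1^2/c_2$, it follows that $6\nu(3-\nu)\le9$. This inequality fails for $2\le\nu<(3+\sqrt3)/2$. ∎

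## §5. The Main Result

**5.1 Theorem.** *Let $\pi:X\to Y$ be a smooth connected Galois cover with split branch curve $S$.*

(i) *$X$ and $Y-S$ are aspherical.*

(ii) *$X$ has an indefinite Kähler form. In particular, both $X$ and $\overline X$ are symplectic.*

(iii) *If some component of $S$ has negative self-intersection, then $X$ has positive index.*

(iv) *Suppose that $c_1^2(X)/c_2(X)<(3+\sqrt3)/2$. Suppose also that two components $D\subset S_1$ and $D'\subset S_2$ meet, that both have negative self-intersection, and that $m_D$ and $m_{D'}$ are odd. Then no finite unramified cover of $X$ is diffeomorphic to a surface bundle over a surface.*

*Proof.* Parts (i), (ii) and (iii) follow from 2.6, 3.2 and 4.1.

For (iv), suppose that a finite unramified cover $X'$ of $X$ is a surface bundle. After passing to a further cover, we may assume that the base and the fibre are connected and orientable. Since $X'$ has positive Euler characteristic and non-zero index, both have genus at least 2. By 1.7, $X'$ has a Kodaira fibration.

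The Galois closure of $X'\to Y$ is unramified over $X$, because $X\to Y$ is Galois. It inherits a Kodaira fibration by Stein factorization. So we may assume that $X'\to Y$ is Galois, and that $g:X'\to C$ is a Kodaira fibration. The ratio $c_1^2/c_2$ does not change under unramified covers. By 4.1 and 4.2, $X'$ has at most two Kodaira fibrations.

Choose a point $p\in X'$ over a point of $D\cap D'$. In the coordinates of 1.4, the Galois group contains the reflections
$$r(u,v)=(u,\zeta v),\qquad r'(u,v)=(\zeta'u,v),$$
where $\zeta$ and $\zeta'$ have odd orders $m_D,m_{D'}>1$.

An automorphism of odd order acts trivially on a set with at most two elements. Hence $g\circ r=\bar r\circ g$ for some automorphism $\bar r$ of $C$.

Let $R$ be the component through $p$ of the reduced preimage of $D$. It is fixed pointwise by $r$. That preimage is smooth and $D^2<0$, so $R^2<0$. Thus $R$ is not a fibre of $g$, and so it maps onto $C$. It follows that $\bar r$ is the identity, that is, $g\circ r=g$.

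In the same way, $g\circ r'=g$. Therefore both partial derivatives of $g$ vanish at $p$. This contradicts the fact that $g$ is a submersion. ∎

## §6. The examples

**6.1.** Let $C$ be the genus 3 curve $y^2=P(x^2)$, where $P$ is a quartic with distinct non-zero roots. Consider the involutions
$$\sigma(x,y)=(-x,-y),\qquad\tau(x,y)=(x,-y).$$
Then $\sigma$ has no fixed point, $\tau$ has 8 fixed points, and $\tau\sigma$ has 4.

Fix $m\ge2$. Let $\varphi:C'\to C$ be the unramified cover with group $H_1(C,\mathbb Z/m)$; it has degree $m^6$. In $Y=C'\times C$, let $D_\gamma$ denote the graph of $\gamma\circ\varphi$. Put
$$S_1=D_1\cup D_\sigma,\qquad S_2=D_\tau\cup D_{\tau\sigma}.$$

Each graph is étale over both factors. The curves $S_1$ and $S_2$ are smooth, because $\sigma$ has no fixed point. They are transverse, because a non-trivial involution has derivative $-1$ at each of its fixed points. So $S=S_1\cup S_2$ is split, and
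$$c_2(Y)=16m^6,\qquad D_\gamma^2=e(D_\gamma)=-4m^6,\qquad S_1\cdot S_2=24m^6 .$$

**6.2 Claim.** *There is a smooth connected $(\mathbb Z/m)^2$-cover $X_m\to Y$, branched along $S$, all of whose ramification indices equal $m$.*

*Proof.* The first step is Kodaira's construction [Ko]. The class $[D_1]-[D_\sigma]$ has degree zero on the fibres of both projections. So it lies in the Künneth summand
$$\operatorname{Hom}\big(H^1(C,\mathbb Z),H^1(C',\mathbb Z)\big),$$
where it equals $\pm\varphi^*(1-\sigma^*)$. By the choice of $\varphi$, this class is divisible by $m$. Since $\operatorname{Pic}^0(Y)$ is divisible, we get $\mathcal O(D_1-D_\sigma)\cong L^{m}$ for some line bundle $L$.

Extract an $m$-th root of the meromorphic section with divisor $D_1-D_\sigma$, and normalize. This gives a smooth cyclic cover of $Y$ that is totally ramified exactly over $S_1$. Transporting it by $\mathrm{id}\times\tau$ gives a second one, ramified over $S_2$.

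Let $X_m$ be the fibre product of the two covers. It is smooth, because $S_1$ and $S_2$ are transverse. It is connected, because it has only one point over each node of $S$. ∎

**6.3 Theorem.** *For each odd $m\ge5$, the surface $X_m$ is an aspherical indefinite Kähler surface of positive index, with*
$$c_1^2=32m^6(2m-1)^2,\qquad c_2=8m^6(7m^2-8m+3).$$
*No finite unramified cover of $X_m$ is diffeomorphic to a surface bundle or to a quotient of the bidisc. No two of these surfaces have a common finite unramified cover.*

*Proof.* By 4.1,
$$c_2=m^6\big(16m^2+16m(m-1)+24(m-1)^2\big),\qquad c_1^2-2c_2=16m^6(m^2-1).$$
These give the stated Chern numbers. The ratio
$$\frac{c_1^2}{c_2}=2+\frac{2(m^2-1)}{7m^2-8m+3}$$
is strictly decreasing for $m>2$. At $m=5$ it equals $54/23$, which is less than $(3+\sqrt3)/2$. So all parts of 5.1 apply.

Quotients of the bidisc are excluded because they have index zero. Finally, $c_1^2/c_2$ is invariant under finite unramified covers, and it takes different values for different $m$. ∎

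**6.4 Remark.** Parts (i)–(iii) of 5.1 also apply to $X_2$. The critical points of $X_2\to C'$ are the 1536 points over the nodes of $S$, and they are non-degenerate. Thus the symplectic manifold $\overline X_2$ carries an achiral Lefschetz fibration all of whose critical points are negative.

**6.5 Remark.** In 6.1 the branches cross orthogonally. The construction of 6.2 works unchanged on the curve $y^2=x^8-1$, with the same $\sigma$ and with $\tau(x,y)=(ix,y)$. The crossings are then not orthogonal, and 5.1 still gives an aspherical indefinite Kähler surface.

## References

[ADKY] D. Auroux, S. K. Donaldson, L. Katzarkov, M. Yotov, *Fundamental groups of complements of plane curves and symplectic invariants*, Topology 43 (2004); arXiv:math/0203183.

[Al] D. Allcock, *Asphericity of moduli spaces via curvature*, J. Differential Geom. 55 (2000).

[Ar] S. Arakelov, *Families of algebraic curves with fixed degeneracies*, Izv. Akad. Nauk SSSR Ser. Mat. 35 (1971).

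[At] M. F. Atiyah, *The signature of fibre-bundles*, in: Global Analysis, Univ. of Tokyo Press, 1969.

[Dr] T. Drăghici, *Seiberg–Witten invariants when reversing orientation*, Turkish J. Math. 21 (1997).

[Go] R. Gompf, *A new construction of symplectic manifolds*, Ann. of Math. 142 (1995).

[K1] D. Kotschick, *Orientations and geometrisations of compact complex surfaces*, Bull. London Math. Soc. 29 (1997).

[K2] D. Kotschick, *On regularly fibered complex surfaces*, Geom. Topol. Monogr. 2 (1999).

[Ko] K. Kodaira, *A certain type of irregular algebraic surfaces*, J. Analyse Math. 19 (1967).

[LB] C. LeBrun, *Diffeomorphisms, symplectic forms and Kodaira fibrations*, Geom. Topol. 4 (2000).

[Le] N. C. Leung, *Seiberg–Witten invariants and uniformizations*, Math. Ann. 306 (1996).

[MM] R. Mandelbaum, B. Moishezon, *On the topology of simply connected algebraic surfaces*, Trans. Amer. Math. Soc. 260 (1980).

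[Pe] J. Petean, *Indefinite Kähler–Einstein metrics on compact complex surfaces*, Comm. Math. Phys. 189 (1997); arXiv:dg-ga/9601010.

[Te] M. Teicher, *The fundamental group of a $\mathbb{CP}^2$ complement of a branch curve as an extension of a solvable group by a symmetric group*, Math. Ann. 314 (1999).

[W] *On the Whitehead asphericity conjecture*, preprint, arXiv:2612.22493 (2026).

[Zh] F. Zheng, *Examples of non-positively curved Kähler manifolds*, Comm. Anal. Geom. 4 (1996).
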